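\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{example}[lemma]{Example}

\newcommand{\cqd}{{\hfill $\rule{2mm}{2mm}$}\medskip}
\newcommand{\Dem}{\noindent{\sc Proof:\ \ }}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{\bf A short proof of the dicritical criterion for foliations defined by semiroots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Corral, Hernandes and Hernandes determined when a $1$-form $H_1\omega_{ij}+dH_2$, built from two semiroots of a plane branch, is dicritical at a triple point of the resolution dual graph, and they parameterized the corresponding separatrices. We derive their theorem from one substitution and Cauchy's existence theorem. The argument also shows that the parameterizations converge and that their coefficients are Laurent polynomials in the parameter. As a by-product we recover the formula for the contact of the branch with the special separatrix.
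\end{abstract}

\noindent 2020 AMS Classification: 32S65, 14H20, 32S10

\section{Introduction}

The purpose of this note is to give a short proof of the main theorem of Corral, Hernandes and Hernandes \cite{CHH}, which produces foliations in $(\C^2,0)$ that are dicritical along a prescribed bifurcation divisor of the resolution of a plane branch.

Let $\mathcal{C}_F=\{F=0\}$ be a branch with value semigroup $\langle v_0,\ldots,v_g\rangle$ and semiroots $F_0=x,F_1,\ldots,F_g$. For $0\leq i<j\leq g$ put
\begin{equation}\label{omega}
\omega=H_1\omega_{ij}+dH_2,\qquad \omega_{ij}=v_iF_i\,dF_j-v_jF_j\,dF_i.
\end{equation}
Under a bound on the $y$-degrees of $H_1$ and $H_2$, the theorem says that $\omega$ is dicritical at the $j$th triple point of the dual graph exactly when the intersection multiplicities satisfy $I(F,H_1)+v_i+v_j<I(F,H_2)$. It also gives a family of separatrices whose coefficients are rational in a parameter $u\in\C^*$. This is Theorem 3.7 of \cite{CHH} for $j=g$, and Corollary 3.8 for arbitrary $j$.

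The proof in \cite{CHH}, which is the only one we know, expands $H_1$ and $H_2$ in the semiroots and evaluates $\omega$ on a parameterization with infinitely many unknown coefficients. Four lemmas follow these unknowns through the semiroots, their products, $\omega_{ij}$ and $H_1\omega_{ij}$. The resulting infinite triangular system is then solved term by term.

Our approach keeps a single unknown. We pull $\omega$ back by the map $\Phi(t,u)$ obtained by cutting the Puiseux parameterization at the $j$th characteristic term and treating the coefficient $u$ of that term as a coordinate. The degree bound makes the leading coefficient in $t$ of each function in (\ref{omega}) a monomial in $u$. The Leibniz rule then gives one identity, (\ref{key}) below, which shows both implications at once, and the separatrices are the solutions of a nonsingular differential equation. No semiroot expansion, arithmetic of the semigroup or control of higher coefficients is needed.

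The tools come from earlier work. Reading a leading coefficient from Puiseux roots is familiar from the tree model of Kuo and Lu \cite{KL}. Substituting a truncated series with a free last coefficient into a $1$-form is the basic step of the Newton polygon method for differential equations (see \cite{JCano}), and J.~Cano, Fortuny Ayuso and Rib\'on \cite{CFR} use it to detect dicritical exponents. For one Puiseux pair, F.~Cano, Corral and Senovilla-Sanz \cite{CCS} study dicritical forms in monomial charts. Closest to our setting, Fortuny Ayuso and Rib\'on \cite{FR} construct, in any genus, bases of K\"ahler differentials whose members have families of separatrices of the shape (\ref{psi}), and the curves $t\mapsto\Phi(t,u)$ already appear there. Our contribution is to show that these elementary tools suffice for the whole theorem of \cite{CHH}.

Section 2 fixes the notation and states the classical facts that we use. In Section 3 we prove the theorem for all $j$ simultaneously. In Section 4 the same identity yields the contact formula \cite[Theorem 4.4]{CHH}. The two properties of $\Phi$ that we need, neither of which involves a foliation, are proved in Section 5. No result of \cite{CHH} is used.

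\section{Notations}

Let $F\in\C\{x\}[y]$ be an irreducible Weierstrass polynomial defining a singular branch $\mathcal{C}_F$. As in \cite{CHH}, coordinates are chosen so that it has a primitive parameterization
$$\varphi(\tau)=\Big(\tau^n,\sum_{l\geq\beta_1}c_l\tau^l\Big),\qquad n<\beta_1,\quad n\nmid\beta_1,\quad c_{\beta_1}\neq0.$$
Starting from $e_0=\beta_0=n$, set $\beta_j=\min\{l;\ c_l\neq0,\ e_{j-1}\nmid l\}$ and $e_j=\gcd(e_{j-1},\beta_j)$, until $e_g=1$. The intersection multiplicity is $I(F,H)=\ord_\tau (H\circ\varphi)$, with $I(F,0)=\infty$.

We use the Newton--Puiseux theorem in the following form (see \cite[Chapter 2]{Wall}). The field $\bigcup_{d\geq1}\C((x^{1/d}))$ is algebraically closed, and the degree of one of its elements over $\C((x))$ is the least common denominator of the exponents occurring in it. In particular,
\begin{equation}\label{degree}
\mbox{if $x^{\beta_1/n},\ldots,x^{\beta_k/n}$ all occur in a root of $H\neq 0$, then $\deg_yH\geq n/e_k$.}
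\end{equation}

The canonical {\bf semiroots} of $F$ are $F_0=x$ and, for $1\leq j\leq g$, the minimal polynomial $F_j\in\C\{x\}[y]$ of $\sum_{l<\beta_j}c_lx^{l/n}$ over $\C((x))$. Thus $\deg_yF_j=n/e_{j-1}$. We put $v_j=I(F,F_j)$. By Zariski \cite{Zariski} these numbers are the minimal generators of the value semigroup, so our notation agrees with that of \cite{CHH}.

The blow-ups of the canonical resolution of $\mathcal{C}_F$ fall into $g$ consecutive blocks (see \cite[Section 8.4]{BK} or \cite[Chapter 3]{Wall}). The first follows Euclid's algorithm for $(n,\beta_1)$, and for $j>1$ the $j$th follows it for $(e_{j-1},\beta_j-\beta_{j-1})$. The last component $E_j$ created in the $j$th block corresponds to the {\bf triple point} $T_j$ of the dual graph. Let $\pi_j:S_j\to(\C^2,0)$ be the composition of the first $j$ blocks, so that $\pi_0$ is the identity and $\pi_g$ is the whole resolution. We write $E_j^\circ$ for the set of points of $E_j\subset S_j$ lying on no other exceptional component.

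A nonzero holomorphic $1$-form $\omega$ defines a foliation $\mathcal{F}_\omega$, after removing any common factor of its coefficients. A {\bf separatrix} is an invariant branch. The foliation is {\bf dicritical at $T_j$} if its strict transform by $\pi_j$ is generically transverse to $E_j$.

\section{Semiroots and the dicritical criterion}

Fix $1\leq j\leq g$ and abbreviate $e=e_j$, $m=n/e$ and $b=\beta_j/e$. Define
$$\Phi(t,u)=\Phi_j(t,u)=\big(t^m,\ \eta(t)+ut^b\big),\qquad \eta(t)=\sum_{\beta_1\leq l<\beta_j}c_lt^{l/e}\in\C[t].$$
The parameterization of $\mathcal{C}_F$ factors through this map:
\begin{equation}\label{factor}
\varphi(\tau)=\Phi(\tau^e,\sigma(\tau)),\qquad \sigma(\tau)=\sum_{l\geq\beta_j}c_l\tau^{l-\beta_j},\qquad \sigma(0)=c_{\beta_j}\neq0.
\end{equation}

We need two properties of $\Phi$. If $H\neq0$ and $\deg_yH<m$, the leading term of $H\circ\Phi$ in $t$ is $t^{I(F,H)/e}$ times a monomial in $u$ (Lemma \ref{monomial}). Also, $(t,u)$ are local coordinates on $S_j$ along $E_j^\circ$, which is given by $t=0$, $u\neq0$ (Lemma \ref{chart}).

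\begin{theorem}[Corral, Hernandes and Hernandes]\label{main}
Let $0\leq i<j\leq g$ and $\omega=H_1\omega_{ij}+dH_2$, where $H_1,H_2\in\C\{x\}[y]$ have $y$-degree less than $v_0/e_j$, $H_1\neq0$ and $H_2\in\langle x,y\rangle$. Then $\mathcal{F}_\omega$ is dicritical at $T_j$ if and only if
\begin{equation}\label{ineq}
I(F,H_1)+v_i+v_j<I(F,H_2).
\end{equation}
In this case there are $s_l\in\C[u,u^{-1}]$ such that, for every $u\in\C^*$,
\begin{equation}\label{psi}
\psi_u(t)=\Big(t^m,\ \eta(t)+ut^b+\sum_{l>b}s_l(u)t^l\Big)
\end{equation}
converges and parameterizes a separatrix whose strict transform by $\pi_j$ is smooth and transverse to $E_j$.
\end{theorem}

\Dem Put $N=(I(F,H_1)+v_i+v_j)/e$ and $M=I(F,H_2)/e$. Then (\ref{ineq}) reads $N<M$, and $M>0$ because $H_2(0,0)=0$. If $H_2=0$, then $M=\infty$ and the terms containing $h_2$ below are omitted. By Lemma \ref{monomial},
$$F_k\circ\Phi=t^{v_k/e}f_k\quad(k=i,j),\qquad H_k\circ\Phi=t^{I(F,H_k)/e}h_k\quad(k=1,2),$$
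where the exponents are integers and $f_k,h_k\in R:=\C\{t\}[u]$ restrict on $t=0$ to nonzero monomials in $u$. Moreover, $f_i(0,u)$ is constant and $f_j(0,u)$ is not.

In $\Phi^*\omega_{ij}$ the two terms that come from differentiating the powers of $t$ cancel, since $v_i(v_j/e)=v_j(v_i/e)$. Hence
\begin{equation}\label{key}
\Phi^*\omega=t^N\theta+Mt^{M-1}h_2\,dt+t^Mdh_2,\qquad \theta=h_1(v_if_i\,df_j-v_jf_j\,df_i).
\end{equation}
On $t=0$ the coefficient of $du$ in $\theta$ is $v_ih_1f_i\,\partial_uf_j$, a monomial $\kappa u^\gamma$ with $\kappa\neq0$. By Lemma \ref{chart}, the form (\ref{key}) is $\pi_j^*\omega$ written in local coordinates along $E_j^\circ$.

Suppose that $M\leq N$. Then
$$t^{1-M}\Phi^*\omega=Mh_2\,dt+t\,(dh_2+t^{N-M}\theta)$$
is holomorphic, and it is a nonzero multiple of $dt$ at each point $(0,u)$ with $u\neq0$. So $E_j$ is invariant and $\mathcal{F}_\omega$ is not dicritical at $T_j$.

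Suppose that $M>N$. Then
\begin{equation}\label{regular}
t^{-N}\Phi^*\omega=A\,dt+B\,du,\qquad A,B\in R,\qquad B(0,u)=\kappa u^\gamma.
\end{equation}
So the strict transform of $\mathcal{F}_\omega$ is regular and transverse to $E_j$ at every point of $E_j^\circ$, and $\mathcal{F}_\omega$ is dicritical at $T_j$.

In this case, by Cauchy's theorem, the leaf through $(0,u)$, $u\neq0$, is the graph of the holomorphic solution $U_u(t)$ of $U'=-(A/B)(t,U)$, $U(0)=u$. Its image $\psi_u(t)=\Phi(t,U_u(t))$ is a separatrix whose strict transform is that graph. Differentiation along the leaves is the operator $D=\partial_t-(A/B)\partial_u$, so Taylor's formula gives (\ref{psi}) with
\begin{equation}\label{taylor}
s_{b+k}(u)=\frac{1}{k!}\,(D^ku)\big|_{t=0},\qquad k\geq1.
\end{equation}
Since $D$ preserves $R[1/B]$ and $B(0,u)=\kappa u^\gamma$, these coefficients lie in $\C[u,u^{-1}]$.
\cqd

\begin{corollary}
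Under the hypotheses of Theorem \ref{main}, the separatrices whose strict transforms meet $E_j^\circ$ are exactly the branches $\psi_u$ if (\ref{ineq}) holds, and there are none otherwise.
\end{corollary}
\Dem In both cases the transformed foliation is regular along $E_j^\circ$. The only invariant branch through a point of $E_j^\circ$ is therefore the leaf, which is the graph of some $U_u$ in the first case and $E_j$ in the second.
\cqd

\begin{remark}
The construction is effective: (\ref{regular}) and (\ref{taylor}) compute the separatrices to any order without performing a blow-up. If $\gamma=0$, the $s_l$ are polynomials and Cauchy's theorem also applies at $u=0$, giving a further separatrix $\psi_0$ (compare \cite[Remark 3.9]{CHH}).
\end{remark}

\begin{example}
We recompute two cases of \cite[Example 3.10]{CHH}. Let $\varphi(\tau)=(\tau^6,\tau^9+\tau^{12}+2\tau^{13})$, so that $(v_0,v_1,v_2)=(6,9,22)$, $F_1=y$ and $F_2=(y-x^2)^2-x^3$.
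\begin{itemize}
\item For $\omega=y\,\omega_{01}-d(x^5)$ we have $\Phi=(t^2,ut^3)$ and $\Phi^*\omega=t^8\,d(3u^2-5t^2)$. Hence
$$U_u(t)=u\sqrt{1+\frac{5t^2}{3u^2}}=u+\frac{5}{6u}t^2-\frac{25}{72u^3}t^4+\cdots.$$
\item For $\omega=y\,\omega_{02}+d(x^6y)$ we have $\Phi=(t^6,t^9+t^{12}+ut^{13})$ and, with $h=1+t^3+ut^4$,
$$t^{-37}\Phi^*\omega=6h\,d(2u+u^2t^4)+45t^7h\,dt+t^8dh.$$
Integration along a leaf gives $2U_u+U_u^2t^4=2u-\frac{15}{16}t^8-\frac1{22}t^{11}+O(t^{12})$, so
$$U_u(t)=u-\frac{u^2}{2}t^4+\Big(\frac{u^3}{2}-\frac{15}{32}\Big)t^8-\frac1{44}t^{11}+\cdots.$$
\end{itemize}
\end{example}

\section{Values of $1$-forms and the special separatrix}

The value of a $1$-form on $\mathcal{C}_F$ is $\nu(\omega)=\ord_\tau(\varphi^*\omega/d\tau)+1$. The set of all values is an analytic invariant of the branch. In \cite{CHH} it is linked to Theorem \ref{main} through the separatrix $\mathcal{C}_\star$ with parameter $u=c_{\beta_j}$. Let $c(\mathcal{C}_F,\mathcal{C}_\star)$ be the contact of the two branches, that is, the largest order in $x$ of the difference between $\sum c_lx^{l/n}$ and a Puiseux root of $\mathcal{C}_\star$.

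\begin{theorem}[Corral, Hernandes and Hernandes]
If $\omega$ satisfies the hypotheses of Theorem \ref{main} and (\ref{ineq}), then
$$c(\mathcal{C}_F,\mathcal{C}_\star)=\frac{\nu(\omega)-I(F,H_1)-v_i-v_j+\beta_j}{v_0}.$$
\end{theorem}
\Dem Near $(0,c_{\beta_j})$ use the coordinates $t$ and $w=u-U_{c_{\beta_j}}(t)$. As $w=0$ is a leaf, (\ref{regular}) becomes $\Phi^*\omega=t^N(B\,dw+wG\,dt)$, with $G$ holomorphic and $B$ a unit. Let $r\geq1$, possibly infinite, be the order of $w$ along $(\tau^e,\sigma(\tau))$. Along this arc $B\,dw$ has order $r-1$ and $wG\,dt$ has order at least $r$. By (\ref{factor}), $\nu(\omega)=eN+r$.

The second components of $\varphi(\tau)$ and $\psi_{c_{\beta_j}}(\tau^e)$ differ by $\tau^{\beta_j}w$, which has order $(\beta_j+r)/n$ in $x$. The other Puiseux roots of $\mathcal{C}_\star$ arise from $t\mapsto\epsilon t$ with $\epsilon^m=1$, $\epsilon\neq1$. Such a substitution changes a term of order at most $\beta_j/n$ in $x$, because $\gcd(m,\beta_1/e,\ldots,\beta_j/e)=1$. Thus the contact is $(\beta_j+r)/n=(\beta_j+\nu(\omega)-eN)/v_0$.
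\cqd

\section{Technical Lemmas}

We keep $j$, $e$, $m$, $b$, $\eta$ and $\Phi$ as in Section 3.

\begin{lemma}\label{monomial}
If $H\in\C\{x\}[y]$ is nonzero and $\deg_yH<m$, then $e$ divides $I(F,H)$ and $H\circ\Phi=t^{I(F,H)/e}h$, where $h\in\C\{t\}[u]$ and $h(0,u)$ is a nonzero monomial. This monomial is constant for $H=F_i$ with $i<j$, and nonconstant for $H=F_j$.
\end{lemma}
\Dem Factor $H=a(x)\prod_\xi(y-\xi)$ over the Puiseux series. Put $x=t^m$ and write each root as $\xi=\eta(t)+t^b\rho$, where $\rho$ is a Puiseux series in $t$, possibly of negative order. Then
$$H\circ\Phi=a(t^m)\prod_\xi t^b(u-\rho).$$
If $\ord\rho=0$, then $x^{\beta_1/n},\ldots,x^{\beta_j/n}$ all occur in $\xi$, and (\ref{degree}) contradicts $\deg_yH<m$. So either $\ord\rho<0$ and the leading coefficient in $t$ of $u-\rho$ is a nonzero constant, or $\ord\rho>0$ and it is $u$. As $H\circ\Phi\in\C\{t\}[u]$, we get $H\circ\Phi=t^kh$ with $k$ an integer and $h(0,u)$ a nonzero monomial, whose degree is the number of roots with $\ord\rho>0$. Since $h(0,c_{\beta_j})\neq0$, (\ref{factor}) gives $I(F,H)=ek$.

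The polynomial $F_j$ has degree $n/e_{j-1}<m$, and it has such a root, namely $\eta$. Conversely, $x^{\beta_1/n},\ldots,x^{\beta_{j-1}/n}$ occur in any such root, which forces $\deg_yH\geq n/e_{j-1}$ by (\ref{degree}). So $F_i$ has none for $i<j$.
\cqd

The second lemma is a form of the classical description of the branches transverse to $E_j$ by their Puiseux series, which is also used in \cite{CHH}. We include a proof for completeness.

\begin{lemma}\label{chart}
On a neighborhood of $\{0\}\times\C^*$ we have $\Phi_j=\pi_j\circ\widetilde\Phi_j$, where $\widetilde\Phi_j$ is a local biholomorphism into $S_j$ that maps $\{0\}\times\C^*$ onto $E_j^\circ$.
\end{lemma}
\Dem We use induction on $j$. Let $p=e_{j-1}/e\geq2$. If $j=1$, put $(X,Y)=(x,y)$ and $q=\beta_1/e$. If $j>1$, the variables $(t',u')$ of $\Phi_{j-1}$ are coordinates on $S_{j-1}$ near $\widetilde\Phi_{j-1}(0,c_{\beta_{j-1}})$, and we put
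$$X=t',\qquad Y=u'-\sum_{\beta_{j-1}\leq l<\beta_j}c_lX^{(l-\beta_{j-1})/e_{j-1}},\qquad q=\frac{\beta_j-\beta_{j-1}}{e}.$$
In both cases $\gcd(p,q)=1$, and substituting $(X,Y)=(t^p,ut^q)$ in $\pi_{j-1}$ gives $\Phi_j(t,u)$. By (\ref{factor}), the strict transform of $\mathcal{C}_F$ is $(X,Y)=(\tau^{ep},\sigma(\tau)\tau^{eq})$.

While the two coordinates have different orders on this branch, the next blow-up divides the one of higher order by the other. When both orders equal $e$, one more blow-up creates $E_j$. The $j$th block is therefore a unimodular monomial map, given in one of the two last charts by
$$X=s^pz^k,\qquad Y=s^qz^{k'},\qquad pk'-qk=1,\qquad E_j=\{s=0\}.$$
Both axes at the last center are exceptional. Indeed, the strict transform of $Y=0$ would reach it only if $p=1$, and that of $X=0$ only if $q=1$, in which case $j>1$ and $X=0$ is $E_{j-1}$. So $E_j^\circ=\{s=0,\ z\neq0\}$.

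Define $\widetilde\Phi_j$ by $(s,z)=(tu^{-k},u^p)$. This is a local biholomorphism for $u\neq0$, it maps $\{0\}\times\C^*$ onto $E_j^\circ$, and it gives $(X,Y)=(t^p,ut^q)$, as required.
\cqd

\end{document}
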